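\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{question}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Avail}{\textsc{Available}}
\newcommand{\Turn}{\textsc{Turn}}
\newcommand{\Forced}{\textsc{Forced}}

\title{List Colouring Trees in Logarithmic Space: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bodlaender, Groenland and Jacob that
\textsc{List Colouring} on $n$-vertex trees can be decided deterministically in
$O(\log n)$ space. All recursive calls of our algorithm share one colour
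register, which each call restores by undoing its own steps. The recursion stack
then needs only a constant number of bits per light edge.
\end{abstract}

\section{Introduction}
Suppose that each vertex $v$ of a graph $G$ comes with a list $L(v)$ of colours.
An \emph{$L$-colouring} chooses a colour $\varphi(v)\in L(v)$ for each vertex so
that adjacent vertices get different colours. We are interested in the memory
needed for the following problem when $G$ is a tree.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{List Colouring}\\
\textbf{Input:} An $n$-vertex graph $G$ and a list
$L(v)\subseteq\{1,\dots,n\}$ for every vertex $v$.\\
\textbf{Question:} Does $G$ have an $L$-colouring?
\end{minipage}}
\medskip

The problem is W[1]-hard parameterised by treewidth \cite{Fellows}, but on trees
it yields to dynamic programming in linear time \cite{JS}. That approach stores
information for every vertex. Bodlaender, Groenland and Jacob \cite{BGJ} showed
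that a deterministic Turing machine with a read-only input tape needs only
$O(\log n)$ bits of work space.

\begin{theorem}[\cite{BGJ}]\label{thm:main}
\textsc{List Colouring} on trees belongs to \textup{L}.
\end{theorem}

The purpose of this paper is to give a simpler proof. The obstacle is that the
natural recursion has depth $\log n$ and remembers a colour at each level, which
adds up to $\log^2 n$ bits. The proof in \cite{BGJ}, which is the only earlier
one that we know of, compresses these colours. It sorts the children of a vertex
into $O(\log\log n)$ brackets by subtree size, and stores a colour as a position
in an implicit list that depends on the bracket. Vertices receive
variable-length codes, and decoding a colour takes a second kind of recursive
call, between siblings.

We do not put colours or vertices on the stack at all, and so need none of these
devices. A call receives a colour in a global register. It moves the register six
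steps forwards through the cyclically ordered set of colours available at its
vertex, and then six steps backwards. This restores the register, and the number
of times that the register wrapped around shows whether the set has one, two or
more elements. This turns out to be all that the call needs to know.

Several ingredients come from earlier work. Propagating forced colours is the
usual dynamic programme on trees (see \cite{JS}). The distinction between heavy
and light children is that of Sleator and Tarjan \cite{ST}, and we take from
\cite{BGJ} the idea of handing a single forbidden colour down to the heavy child.
Undoing a computation to save memory goes back to Bennett \cite{Bennett}, and
shared registers that subroutines must restore are central to catalytic
computation \cite{BCKLS,CookMertz}. Iterating a permutation until it returns to a
given subset is known in cryptography as cycle walking \cite{BR}. Our proof does
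not rely on any result from these papers.

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:warmup} reduces the
problem to recognising forced colours, and Section~\ref{sec:proof} gives the
algorithm and its analysis. We close with a remark and a question in
Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}
Logarithms are binary. The input tree $T$ has vertices $1,\dots,n$ and is rooted
at vertex $1$. The subtree formed by $v$ and its descendants is $T_v$, and
$|T_v|$ is its number of vertices.

We assume only that the colours lie in $\{1,\dots,q\}$ for some $q\le n^2$, and
that `$c\in L(v)$' can be tested in $O(\log n)$ space. This also covers the input
model of \cite{BGJ}, in which two list entries can merely be tested for equality.
There, we number the at most $n^2$ list entries and name each colour after the
first entry that holds it.

\subsection{Logspace computations on trees}
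Parents, children and subtree sizes can be computed in $O(\log n)$ space by the
following standard walk (see \cite{CookMcKenzie}). Order the neighbours of each
vertex cyclically by their numbers. Start by crossing an edge from $a$ to $b$,
and after each step from $y$ to $z$, move on to the neighbour of $z$ that follows
$y$. Let $C$ be the component of $T-ab$ containing $b$. By induction on $|C|$, the
walk crosses each edge of $C$ once in each direction and then returns to $a$. We
can therefore compute $|C|$ and see whether $C$ contains the root. If it does
not, then $a$ is the parent of $b$ and $C=T_b$. If it does, then $b$ is the
parent of $a$.

\subsection{Heavy and light children}
If $v$ is not a leaf, its \emph{heavy child} $h(v)$ is the child with the largest
subtree, where ties go to the smallest number. Its other children are
\emph{light}. By the above, we can find $h(v)$, and the first or next light child
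of $v$, in $O(\log n)$ space. A light child $u$ of $v$ satisfies
$|T_u|\le |T_v|/2$, which gives the following.

\begin{observation}\label{obs:light}
A downward path in $T$ contains at most $\log n$ light vertices.
\end{observation}

\section{Warm up: forced colours}\label{sec:warmup}
A child restricts the colour of its parent only if its own subtree leaves it a
single choice. We record this choice in a value $f(v)$, which is either a colour
or a symbol $\bot$ meaning `not forced'.

\begin{definition}[Available, forced]\label{def:forced}
Working upwards from the leaves, define the set of colours \emph{available} at
$v$ by
\[
B(v)=L(v)\setminus\{f(u): u \text{ is a light child of } v\},
\]
and the \emph{forced colour} of $v$ by
\[
f(v)=\begin{cases}
a & \text{if } B(v)=\{a\},\\
a & \text{if } B(v)=\{a,b\} \text{ with } a\ne b \text{ and } f(h(v))=b,\\
\bot & \text{otherwise.}
\end{cases}
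\]
When $v$ is a leaf, we read $f(h(v))$ as $\bot$.
\end{definition}

Taking the heavy child into account as well, let
\[
A(v)=B(v)\setminus\{f(h(v))\}=L(v)\setminus\{f(u): u \text{ is a child of } v\}.
\]
It is immediate from the definition that, for every colour $a$,
\begin{equation}\label{eq:forced}
\text{if } A(v)\neq\emptyset, \text{ then}\qquad f(v)=a \iff A(v)=\{a\}.
\end{equation}

\begin{lemma}\label{lem:criterion}
The tree $T$ has an $L$-colouring if and only if $A(v)\ne\emptyset$ for every
vertex $v$.
\end{lemma}
\begin{proof}
Let $\varphi$ be an $L$-colouring. We show that $\varphi(v)\in A(v)$ by induction
on $|T_v|$. Each child $u$ of $v$ has $\varphi(u)\in A(u)$, so
$f(u)\in\{\varphi(u),\bot\}$ by \eqref{eq:forced}. Hence $f(u)\ne\varphi(v)$ for
all children $u$, as required.

Conversely, suppose that no set $A(v)$ is empty. We colour from the root
downwards, giving each vertex $v$ a colour from $A(v)$. The root gets any such
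colour. If the parent $p$ of $v$ has received $c\in A(p)$, then $f(v)\ne c$. So
$A(v)\ne\{c\}$ by \eqref{eq:forced}, and we can give $v$ a colour from
$A(v)\setminus\{c\}$.
\end{proof}

It thus suffices to decide whether $f(v)=c$, for a given vertex $v$ and colour
$c$. Definition~\ref{def:forced} suggests a recursion: find out whether $B(v)$
consists of $c$ and at most one other colour, and pass the other colour (if any)
to the heavy child. The difficulty is that $c$ must survive while we ask the
light children about other colours. Saving a copy at each light edge would lead
to $O(\log^2 n)$ space.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first explain how to examine $B(v)$ without saving a copy of $c$. We then
describe the algorithm, prove it correct and bound its space.

\subsection{Counting by walking around a circle}
Arrange the numbers $0,1,\dots,q$ on a circle, and note that $0$ is not a colour.
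Let $B=\{b_1<\dots<b_k\}$ be a non-empty set of colours. A \emph{forward step}
from an element of $B$ adds $1$ modulo $q+1$ repeatedly, until an element of $B$
is reached. So it leads from $b_i$ to $b_{i+1}$ for $i<k$, and from $b_k$ to
$b_1$. A \emph{backward step} subtracts $1$ instead, and undoes a forward step.
Each step passes $0$ at most once.

\begin{observation}\label{obs:six}
Take six forward steps from any element of $B$, and let $w$ be the number of
times that $0$ is passed. Then $w=6$ if $|B|=1$, $w=3$ if $|B|=2$, and $w\le2$ if
$|B|\ge3$.
\end{observation}
\begin{proof}
Only the step from $b_k$ to $b_1$ passes $0$, and it occurs exactly once in any
$k$ consecutive steps.
\end{proof}

\subsection{Description of the algorithm}
The three procedures in Figure~\ref{fig:alg} share a single global register
$x\in\{0,\dots,q\}$. The variables $w$ and $r$ are local.

\begin{figure}[ht]
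\centering
\fbox{\begin{minipage}{0.85\textwidth}
\begin{tabbing}
\hspace{2em}\=\hspace{1.5em}\=\hspace{1.5em}\=\hspace{1.5em}\=\kill
$\Avail(v)$: \quad \emph{is $x\in B(v)$?}\\
1 \> \textbf{if} $x\notin L(v)$: \textbf{return} false\\
2 \> \textbf{for} each light child $u$ of $v$, in increasing order:\\
3 \> \> \textbf{if} $\Forced(u)$: \textbf{return} false\\
4 \> \textbf{return} true\\[1.5ex]
$\Turn(v,t)$: \quad \emph{move $x$ by $t$ steps in $B(v)$, where
$t\in\{\pm1,\pm6\}$}\\
5 \> $w\gets0$\\
6 \> \textbf{do} $|t|$ \textbf{times}:\\
7 \> \> \textbf{repeat}\\
8 \> \> \> $x\gets (x+\operatorname{sign}(t)) \bmod (q+1)$\\
9 \> \> \> \textbf{if} $x=0$: $w\gets w+1$\\
10 \> \> \textbf{until} $\Avail(v)$\\
11 \> \textbf{return} $w$\\[1.5ex]
$\Forced(v)$: \quad \emph{is $f(v)=x$?}\\
12 \> \textbf{if not} $\Avail(v)$: \textbf{return} false\\
13 \> $w\gets\Turn(v,6)$; \ $\Turn(v,-6)$\\
14 \> \textbf{if} $w=6$: \textbf{return} true\\
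15 \> \textbf{if} $w\ne3$ or $v$ is a leaf: \textbf{return} false\\
16 \> $\Turn(v,1)$\\
17 \> $r\gets\Forced(h(v))$\\
18 \> $\Turn(v,-1)$\\
19 \> \textbf{return} $r$
\end{tabbing}
\end{minipage}}
\caption{Testing for a forced colour with one global register $x$.}
\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:correct}
If $\Forced(v)$ is started with $x=c$, then it halts with $x=c$, and it returns
true if and only if $f(v)=c$.
\end{lemma}
\begin{proof}
We use induction on $|T_v|$. By the induction hypothesis for the light children,
$\Avail(v)$ halts, restores $x$, and returns true exactly when $x\in B(v)$.
Consequently, if $\Turn(v,t)$ is started with $x\in B(v)$, then it takes $|t|$
steps in $B(v)$, forwards if $t>0$ and backwards if $t<0$, and returns the number
of times it passed $0$.

If $c\notin B(v)$, then $f(v)\neq c$ and line 12 correctly returns false. So let
$c\in B(v)$. After line 13 we again have $x=c$, and
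Observation~\ref{obs:six} leaves three cases.
\begin{itemize}
\item If $B(v)=\{c\}$, then $f(v)=c$ and $w=6$, and line 14 returns true.
\item If $|B(v)|\ge3$, then $f(v)=\bot$ and $w\le2$, and line 15 returns false.
\item If $B(v)=\{c,b\}$ with $b\ne c$, then $w=3$, and $f(v)=c$ holds exactly when
$f(h(v))=b$. For a leaf this fails, and line 15 returns false. Otherwise line 16
sets $x$ to $b$. By induction, line 17 decides whether $f(h(v))=b$ and ends with
$x=b$. Line 18 sets $x$ back to $c$, and line 19 returns the answer.\qedhere
\end{itemize}
\end{proof}

\subsection{Space analysis}
\begin{lemma}\label{lem:space}
For every vertex $s$, the call $\Forced(s)$ can be carried out in $O(\log n)$
space.
\end{lemma}
\begin{proof}
We store $x$, the vertex $s$, and one pointer to the vertex $v$ of the innermost
active call. A scratch area of $O(\log n)$ bits serves for the tree operations
and list queries of Section~\ref{sec:prelim}. These make no recursive calls, so
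the area is shared by all levels of the recursion.

At most one call of each of the three procedures is active at any given vertex.
The \emph{local state} of the vertex consists of the program positions of these
calls, their values of $t$, $w$ and $r$, and the loop counter of line 6. Since
$w\le6$ throughout, this takes $O(1)$ bits. We keep the local state of $v$, and a
stack of local states that is initially empty. The pointer moves to a child $u$
of $v$ only in lines 3 and 17.
\begin{itemize}
\item In line 3, the child $u$ is light, and we push the local state of $v$.
\item In line 17, the child $u$ is heavy, and we push nothing. Indeed, what remains
to be done at $v$ is to store the answer in $r$ and run lines 18 and 19, and
this does not depend on the earlier local state.
\end{itemize}
When a call $\Forced(u)$ ends, the pointer is at $u$. If $u=s$, we are finished.
Otherwise we compute the parent $v$ of $u$, test whether $u$ is heavy, and move
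the pointer to $v$. If $u$ is heavy, we store the answer in $r$ and resume at
line 18. If $u$ is light, we pop the local state of $v$ and resume in line 3.
Should the loop of line 2 continue, the next light child is computed from $u$ at
this moment, so its loop variable never has to be saved.

The stack therefore holds one entry of $O(1)$ bits for each light vertex other
than $s$ on the path from $s$ to the current vertex. By
Observation~\ref{obs:light}, it takes $O(\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A colour $c$ lies in $A(v)$ exactly when $c\in L(v)$ and no child $s$ of $v$ has
$f(s)=c$. By Lemmas~\ref{lem:correct} and~\ref{lem:space}, we can test this in
$O(\log n)$ space by running $\Forced(s)$ with $x=c$ for each child $s$ in turn.
Two further counters let us run over all $v$ and $c$, and we accept if every
$A(v)$ is non-empty. This answer is correct by Lemma~\ref{lem:criterion}.
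\end{proof}

\section{Conclusion}\label{sec:concl}
We obtained Theorem~\ref{thm:main} by recovering the colour of a call instead of
storing it. The same procedures also output an $L$-colouring in logarithmic space
whenever one exists. To find the colour of $v$, walk from the root to $v$ and
give each vertex $y$ on the way the smallest colour of $A(y)$ that differs from
the colour of its parent, keeping only the latest colour in memory. By the proof
of Lemma~\ref{lem:criterion}, this defines an $L$-colouring.

In \cite{BGJ}, Theorem~\ref{thm:main} is also extended to graphs with a given
tree-partition of width $k$, using $O(k\log k\log n)$ space. We have not treated
this extension. Our walk uses that a subtree forbids at most one colour at its
parent, whereas the part of the graph below a bag may forbid many colourings of
the parent bag.

\begin{question}
Can the $O(k\log k\log n)$ bound for tree-partitions of width $k$ be recovered,
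or improved, by an algorithm that restores its colour registers instead of
saving them?
\end{question}

\end{document}
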